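\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\Im}{\Imag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Zeros of exceptional Hermite polynomials:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kuijlaars and Milson on the zeros
of the exceptional Hermite polynomials $P_n$ of an even partition $\lambda$.
Hermite's equation shows that $P_n$ is, up to a constant factor, a small
perturbation of the product $H_\lambda H_{n-|\lambda|}$. The intermediate
value theorem then places a zero of $P_n$ within $O(1/n)$ of each zero of
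$H_{n-|\lambda|}$, which gives the spacing of the central zeros and the
semicircle law. Rouch\'e's theorem places the remaining zeros within
$O(1/\sqrt n)$ of the zeros of $H_\lambda$. The zeros of $H_\lambda$ are
not assumed to be simple.
\end{abstract}

\section{Introduction}

Exceptional orthogonal polynomials, like the classical ones, are
eigenfunctions of a second order differential operator, but finitely many
degrees are absent from the sequence \cite{GKM}. Their weight is a classical
weight divided by the square of a polynomial. A zero is called
\emph{regular} if it lies in the interval of orthogonality and
\emph{exceptional} otherwise. Kuijlaars and Milson
\cite[Conjecture 1.1]{KM} conjectured that for large degree the regular
zeros behave like classical zeros, while the exceptional zeros approach the
zeros of the polynomial in the denominator of the weight.

For the exceptional Hermite polynomials of \cite{Duran,GGM} they proved
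three theorems. The spacing of the central zeros is derived from a
Mehler-Heine formula. The semicircle law is derived from quasi-orthogonality
and an interlacing theorem of Beardon and Driver \cite{BD}. The third and
hardest theorem says that each simple zero of the denominator attracts an
exceptional zero at the rate $n^{-1/2}$. Its proof combines a residue
identity, obtained by induction along a chain of Darboux transformations,
with the interlacing theorem and Plancherel-Rotach asymptotics. The method
was carried over to the Laguerre and Jacobi cases in \cite{BK,Bonneux}, and
Simanek \cite{Simanek} built on these results to find the exact rates. In
all these theorems on exceptional zeros the limit point is assumed to be a
simple zero.

In this paper we obtain the three theorems of \cite{KM} from one formula,
which expresses the exceptional polynomial through a single Hermite
polynomial and its derivative. None of the tools just listed is applied to
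the exceptional polynomials, and we use neither their orthogonality nor
their differential equation. The conclusions are also stronger: every
regular zero is located to within $O(1/n)$, and multiple zeros of the
denominator are allowed, with no loss in the rate.

The closest precedent for the approach is the treatment of one-step
Laguerre and Jacobi families in \cite{GMM} and \cite[Section 5]{Horvath},
where the exceptional polynomial is compared with a classical one by means
of ratio asymptotics. Our starting point, the expansion of the Wronskian
along its last column, appears in \cite[Section 3]{KM}, where it serves to
study the real zeros. Removing higher derivatives with a second order
equation and passing to a Riccati equation are standard devices.

Section \ref{sect:results} contains the definitions and the statements. The
formula is derived in Section \ref{sect:formula}. It is applied to the
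regular zeros in Section \ref{sect:regular} and to the exceptional zeros in
Section \ref{sect:exceptional}.

\section{Exceptional Hermite polynomials}\label{sect:results}

The Hermite polynomial $H_m$ has $m$ simple real zeros
$c_{1,m}<\dots<c_{m,m}$ and satisfies
\begin{equation}\label{eq:hermite}
  H_m'=2mH_{m-1},\qquad H_m''-2xH_m'+2mH_m=0 .
\end{equation}

Fix a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge1)$ of size
$|\lambda|=\sum_j\lambda_j$, and let $f_1,\dots,f_r$ be the polynomials
$H_{\lambda_r},H_{\lambda_{r-1}+1},\dots,H_{\lambda_1+r-1}$. For
$n\ge|\lambda|+\lambda_1$ we write throughout
\[ m=n-|\lambda| . \]
The generalized and the exceptional Hermite polynomials are the Wronskians
\begin{equation}\label{eq:def}
  H_\lambda=\Wr[f_1,\dots,f_r],\qquad P_n=\Wr[f_1,\dots,f_r,H_{m+r}] .
\end{equation}
A Wronskian of $s$ polynomials of distinct degrees $d_1,\dots,d_s$ has
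degree $\sum_i d_i-\binom s2$, so $\deg H_\lambda=|\lambda|$ and
$\deg P_n=n$.

As in \cite{KM}, we assume that $\lambda$ is \emph{even}: $r$ is even and
$\lambda_{2j-1}=\lambda_{2j}$ for $1\le j\le r/2$. By the theorem of Krein
and Adler \cite{Adler,Krein}, $H_\lambda$ then has no real zeros. This is
what makes $e^{-x^2}/H_\lambda^2$ a weight on $\mathbb R$, and it is the
only fact about $H_\lambda$ that we import. All constants below may depend
on $\lambda$, but not on $n$.

The first result concerns the regular zeros.

\begin{theorem}\label{thm:regular}
There is a constant $C>0$ such that, for all large $n$, the polynomial $P_n$
has real zeros $x_{1,n}<\dots<x_{m,n}$ with
\[ |x_{j,n}-c_{j,m}|\le \frac Cn,\qquad j=1,\dots,m. \]
\end{theorem}

The second concerns the exceptional zeros. For $\mu=1$ it gives
\cite[Theorem 2.3]{KM}.

\begin{theorem}\label{thm:exceptional}
There is a constant $C>0$ such that the following holds for all large $n$.
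If $\zeta$ is a zero of $H_\lambda$ of multiplicity $\mu$, then $P_n$ has
exactly $\mu$ zeros, counted with multiplicity, in the disc
$|z-\zeta|<C/\sqrt n$.
\end{theorem}

For large $n$ these discs are disjoint and do not meet $\mathbb R$, so the
two theorems account for all $m+|\lambda|=n$ zeros of $P_n$. Hence
$x_{1,n},\dots,x_{m,n}$ is the complete list of real zeros, and the
$|\lambda|$ non-real zeros converge to those of $H_\lambda$. In \cite{KM}
this convergence was conditional on Veselov's conjecture that the non-zero
roots of $H_\lambda$ are simple (see \cite{FHV}, and \cite{WZ} for recent
special cases). Theorem \ref{thm:exceptional} does not depend on that
conjecture.

The other two theorems of \cite{KM} follow at once.

\begin{corollary}[{\cite[Theorems 2.1 and 2.2]{KM}}]\label{cor:KM}
For each fixed $k\in\mathbb Z$,
\begin{equation}\label{eq:spacing}
\begin{aligned}
  \lim_{n\to\infty}2\sqrt n\,x_{k+n+1-|\lambda|/2,\,2n}&=\frac\pi2+k\pi,\\
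  \lim_{n\to\infty}2\sqrt n\,x_{k+n+1-|\lambda|/2,\,2n+1}&=k\pi .
\end{aligned}
\end{equation}
For each bounded continuous function $f$ on $\mathbb R$,
\begin{equation}\label{eq:semicircle}
  \lim_{n\to\infty}\frac1n\sum_{j=1}^{n-|\lambda|}
  f\Bigl(\frac{x_{j,n}}{\sqrt{2n}}\Bigr)
  =\frac2\pi\int_{-1}^1f(x)\sqrt{1-x^2}\,dx .
\end{equation}
\end{corollary}

\section{A two-term formula}\label{sect:formula}

Expansion of \eqref{eq:def} along the last column gives
\begin{equation}\label{eq:expansion}
  P_n=\sum_{k=0}^rQ_k\,H_{m+r}^{(r-k)},\qquad
  Q_k=(-1)^k\det\bigl(f_i^{(l)}\bigr)_{1\le i\le r,\ 0\le l\le r,\ l\ne r-k}.
\end{equation}
The $Q_k$ are real polynomials that do not depend on $n$, and
$Q_0=H_\lambda$. The following lemma is the classical condition of Fuchs
for the differential equation with solutions $f_1,\dots,f_r$. Its second
part is trivial at a simple zero.

\begin{lemma}\label{lem:fuchs}
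For $1\le k\le r$, the rational function $Q_k/H_\lambda$ is $O(z^{-k})$ at
infinity, and has a pole of order at most $k$ at each zero $\zeta$ of
$H_\lambda$.
\end{lemma}

\begin{proof}
The orders $l$ of the derivatives in $Q_k$ add up to $\binom r2+k$. Hence
$\deg Q_k\le\sum_i\deg f_i-\binom r2-k=|\lambda|-k$, which is the first
claim.

A change of basis in the span of the $f_i$ multiplies all $Q_k$ by the same
non-zero constant. We may therefore assume that
$f_i=(z-\zeta)^{e_i}(1+O(z-\zeta))$ with $e_1<\dots<e_r$. The same count now
gives $Q_k=O((z-\zeta)^{\mu-k})$, where $\mu=\sum_ie_i-\binom r2$. The
coefficient of $(z-\zeta)^\mu$ in $Q_0$ is the Vandermonde determinant
\[ \det\bigl(e_i(e_i-1)\cdots(e_i-l+1)\bigr)_{1\le i\le r,\ 0\le l<r}
   =\prod_{i<j}(e_j-e_i)\ne0, \]
and the second claim follows.
\end{proof}

\begin{proposition}\label{prop:formula}
With $\kappa_n=2^r(m+r)!/m!$ we have
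\begin{equation}\label{eq:formula}
  \frac{P_n}{\kappa_nH_\lambda}
  =H_m+\sum_{k=1}^r\frac{Q_k}{H_\lambda}\,\bigl(a_kH_m+b_kH_m'\bigr),
\end{equation}
where $a_k$ and $b_k$ are real polynomials, depending on $n$, of degrees at
most $k$ and $k-1$. The coefficients of $a_k$ are $O(n^{-k/2})$ and those of
$b_k$ are $O(n^{-(k+1)/2})$.
\end{proposition}

\begin{proof}
Put $y_k=H_{m+r}^{(r-k)}/\kappa_n$ for $-1\le k\le r$. Then $y_0=H_m$,
$y_{-1}=H_m'$ and $y_k'=y_{k-1}$. Since $y_k$ is a multiple of $H_{m+k}$,
the differential equation in \eqref{eq:hermite} says that
\[ y_k=\frac{2x\,y_{k-1}-y_{k-2}}{2(m+k)},\qquad 1\le k\le r. \]
Thus $y_k=a_kH_m+b_kH_m'$, where $a_k$ and $b_k$ obey the same recurrence
and start from
\[ a_0=1,\quad b_0=0,\qquad a_1=\frac{x}{m+1},\quad b_1=-\frac1{2(m+1)} . \]
The bounds hold for $k=0,1$. They follow for all $k$ by induction, because
the recurrence goes back at most two steps and contributes a factor
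$O(1/n)$. Now substitute in \eqref{eq:expansion}.
\end{proof}

\section{Proof of Theorem \ref{thm:regular} and Corollary \ref{cor:KM}}
\label{sect:regular}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Write the right-hand side of \eqref{eq:formula} as
$(1+\alpha)H_m+\beta H_m'$, where
\[ \alpha=\sum_{k=1}^r\frac{Q_ka_k}{H_\lambda},\qquad
   \beta=\sum_{k=1}^r\frac{Q_kb_k}{H_\lambda}. \]
Since $H_\lambda$ has no real zeros, Lemma \ref{lem:fuchs} shows that
$x^iQ_k/H_\lambda$ is bounded on $\mathbb R$ for $0\le i\le k$. Hence
$\alpha=O(n^{-1/2})$ and $(1+|x|)\beta=O(1/n)$, uniformly on $\mathbb R$. So
there is a constant $K$ such that, for large $n$, the function
$g=-\beta/(1+\alpha)$ is continuous on $\mathbb R$ and satisfies
\[ (1+|x|)\,|g(x)|<\varepsilon:=K/n\le\tfrac14 . \]

Put $v=H_m/H_m'$. Every real solution of $v(x)=g(x)$ is a zero of $P_n$. We
look for solutions in the set
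\[ S=\{x\in\mathbb R:\ (1+|x|)\,|v(x)|\le\varepsilon\}, \]
which is compact because $|v|\to\infty$ at the poles of $v$ and at infinity.
By \eqref{eq:hermite},
\[ v'=1-2xv+2mv^2\ge1-2\varepsilon\ge\tfrac12\qquad\text{on } S. \]
Let $I_j$ be the component of $S$ that contains $c_{j,m}$. On this interval
$v$ is strictly increasing, so $c_{j,m}$ is its only zero there, and
$I_1,\dots,I_m$ are disjoint. At the endpoints of $I_j$ we have
$(1+|x|)|v|=\varepsilon$, and so $|v|>|g|$. Thus $v-g$ is negative at the
left endpoint and positive at the right one, and it vanishes at some
$x_{j,n}\in I_j$. Finally, $v'\ge\frac12$ gives
$|x_{j,n}-c_{j,m}|\le2|v(x_{j,n})|\le2K/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KM}]
For the Hermite polynomials themselves, that is, with $|\lambda|=0$ and
$c_{j,n}$ in place of $x_{j,n}$, the limits \eqref{eq:spacing} and
\eqref{eq:semicircle} are classical; see \cite[(18.11.7), (18.11.8)]{NIST}
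and \cite{Deift}. So is the bound $|c_{j,m}|<\sqrt{2m+1}$
\cite[\S18.16]{NIST}.

Put $\nu=n-|\lambda|/2$. By Theorem \ref{thm:regular}, the two zeros in
\eqref{eq:spacing} differ by $O(1/n)$ from $c_{k+\nu+1,2\nu}$ and
$c_{k+\nu+1,2\nu+1}$. Since $\nu/n\to1$, this gives \eqref{eq:spacing}.
Similarly $x_{j,n}/\sqrt{2n}=c_{j,m}/\sqrt{2m}+O(1/n)$, uniformly in $j$.
For large $n$ all these points lie in $[-2,2]$, where $f$ is uniformly
continuous. Since $m/n\to1$, this gives \eqref{eq:semicircle}.
\end{proof}

\section{Proof of Theorem \ref{thm:exceptional}}\label{sect:exceptional}

Let $D$ be a fixed closed disc centred at $\zeta$ that contains no real
point and no other zero of $H_\lambda$. On $D$ put
$u=H_m'/H_m=\sum_j(z-c_{j,m})^{-1}$. Because the $c_{j,m}$ are real,
\[ |u'|\le\sum_{j=1}^m\frac1{|z-c_{j,m}|^2}
   =\frac{|\Im u|}{|\Im z|}\le\frac{|u|}{|\Im z|}. \]
By \eqref{eq:hermite} we have $u^2+2m=2zu-u'$, and therefore
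\begin{equation}\label{eq:riccati}
  |u^2+2m|\le\Bigl(2|z|+\frac1{|\Im z|}\Bigr)|u| .
\end{equation}
It follows that $u=O(\sqrt n)$, and so $a_k+b_ku=O(n^{-k/2})$, uniformly on
$D$. Divide \eqref{eq:formula} by $H_m$ and use Lemma \ref{lem:fuchs}. We
obtain a constant $L>0$ such that
\[ \left|\frac{P_n(z)}{\kappa_nH_\lambda(z)H_m(z)}-1\right|
   \le L\sum_{k=1}^r\frac1{(\sqrt n\,|z-\zeta|)^k},
   \qquad z\in D\setminus\{\zeta\}. \]
The same $L$ can be used for all zeros of $H_\lambda$. Take $C=L+1$. For
large $n$ the circle $|z-\zeta|=C/\sqrt n$ lies in $D$, and on it the
right-hand side is less than $L/(C-1)=1$. By Rouch\'e's theorem, $P_n$ has
as many zeros inside the circle as $H_\lambda H_m$ has, namely $\mu$. \qed

\begin{remark}
The same estimates give the exact rate, found by Simanek \cite{Simanek} in
the case where all zeros of $H_\lambda$ are simple. Let $\zeta$ be a simple
zero with $\Im\zeta>0$. Then $\Im u<0$ on $D$, so \eqref{eq:riccati} gives
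$u=-i\sqrt{2n}+O(1)$ and $a_1+b_1u=i/\sqrt{2n}+O(1/n)$. Since
$Q_1=-H_\lambda'$, formula \eqref{eq:formula} becomes
\[ \frac{P_n}{\kappa_nH_m}=H_\lambda-\frac{i}{\sqrt{2n}}\,H_\lambda'+O(1/n)
   \qquad\text{on } D. \]
The zero of $P_n$ near $\zeta$ is therefore $\zeta+i/\sqrt{2n}+O(1/n)$.
\end{remark}

\end{document}
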